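# Convergence of polaron states down to the critical well depth $\alpha^{-4}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Falconi, Olgiati and Rougerie proved that approximate ground states of a regularized polaron in a fixed potential well converge to mixtures of Pekar minimizers as the coupling $\alpha$ tends to infinity. We allow singular interactions, including Fröhlich's, and let the depth $\lambda$ of the well tend to zero. If the free Pekar energy is negative, convergence holds when $\alpha^4\lambda$ is large and fails when $\alpha^4\lambda\to0$. If moreover the Pekar minimizer is unique up to symmetries, as for the three-dimensional Fröhlich polaron, we determine the limit at the critical scale $\lambda\sim g\alpha^{-4}$. The mixing measure is then the ground state density of a Schrödinger operator with the Landau–Pekar mass. We also obtain the exact asymptotics of the binding threshold.

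## 1. Introduction

### 1.1 The model

Let $d\ge1$, $\alpha\ge1$ and $h=\alpha^{-2}$. Let $\mathcal F$ be the bosonic Fock space over $\mathfrak h=L^2(\mathbb R^d)$, with $[a(f),a^*(f')]=h\langle f,f'\rangle$ and $N=\int a_k^*a_k\,dk$. Write $\tau_yf=f_y=f(\cdot-y)$, $p=-i\nabla_x$ and $\langle k\rangle=(1+k^2)^{1/2}$. On $\mathcal H=L^2(\mathbb R^d_x)\otimes\mathcal F$ we study $H+\lambda V(x)$, where
$$H=p^2+N+a(v_x)+a^*(v_x).$$
We assume throughout:

**(A)** $v$ is a real distribution with $\hat v\in L^2_{\rm loc}$ and $\kappa^2:=\sup_q\int|\hat v(k)|^2\langle k-q\rangle^{-2}dk<\infty$.

**(B)** $V\le0$, $V\not\equiv0$, and $|V|^{1/2}\langle p\rangle^{-1}$ is compact.

Condition (A) covers all real $v\in L^2$ and the Fröhlich interactions $\hat v=c|k|^{-(d-1)/2}$. Condition (B) covers bounded wells vanishing at infinity, and the attractive Coulomb potential in $d=3$.

Put $E_h(\lambda)=\inf\sigma(H+\lambda V)$ and $E_h=E_h(0)$. The Pekar functional is
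$$\mathcal E_\lambda(\psi)=\|\nabla\psi\|^2+\lambda\langle\psi,V\psi\rangle-\|u_\psi\|^2,\qquad u_\psi=-v*|\psi|^2 .$$
Let $e_\lambda$ be its infimum over $\|\psi\|=1$, and let $\mathcal M_\lambda\subset H^1$ be the set of minimizers.

Define $\mathbf a\Psi\in\mathcal H\otimes\mathfrak h$ by $\langle f,\mathbf a\Psi\rangle_{\mathfrak h}=a(f)\Psi$. For $X=c+a(f)+a^*(f')$ with fixed $c,f,f'$, put $X(u)=c+\langle f,u\rangle+\langle u,f'\rangle$. All limits are taken along sequences $h\to0$.

**Definition.** Normalized vectors $\Psi_h$ *converge to* a probability measure $m$ on $\mathcal M_\lambda$ if, for all such $X,X'$,
$$\operatorname{Tr}_{\mathcal F}|X\Psi_h\rangle\langle X'\Psi_h|\to\int X(u_\phi)\overline{X'(u_\phi)}\,|\phi\rangle\langle\phi|\,dm(\phi),\tag{1.1}$$
$$\operatorname{Tr}_{\mathcal F}|\mathbf a\Psi_h\rangle\langle\mathbf a\Psi_h|\to\int|\phi\otimes u_\phi\rangle\langle\phi\otimes u_\phi|\,dm(\phi),\tag{1.2}$$
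both in trace norm. They *escape* if $\gamma_h=\operatorname{Tr}_{\mathcal F}|\Psi_h\rangle\langle\Psi_h|$ satisfies $\operatorname{Tr}A\gamma_h\to0$ for every compact $A$.

### 1.2 Previous results

The convergence of the energy to the Pekar energy goes back to Donsker–Varadhan [DV] and Lieb–Thomas [LT]. Correggi, Falconi and Olivieri [CFO] proved convergence of states for confining potentials. Ghanta [G] studied the limit of the electron density for Fröhlich polarons in certain fixed potentials.

For decaying potentials, the best result I know is the main theorem of Falconi, Olgiati and Rougerie [FOR]. It treats $v\in L^2$, bounded $V$ and a fixed depth $\lambda>0$. It gives, along a subsequence and for some measure $m$, the convergence of the moments (1.1) tested against bounded operators. Its proof uses $e_\lambda<e_0$. This is automatic if $e_0<0$, and some such condition is necessary, as $v=0$ shows.

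Betz, Schmidt and Sellke [BSS] proved enhanced binding for one particle linearly coupled to a scalar field. Lieb and Seiringer [LS] showed that the effective mass governs the energy in a potential $\varepsilon^2V(\varepsilon x)$, as $\varepsilon\to0$ at fixed $\alpha$. For the three-dimensional Fröhlich model, the effective mass is asymptotic to $m_{\rm LP}\alpha^4$, by Brooks–Seiringer [BS2], Polzer [P] and Brooks [B]; see also [BMSV].

These results suggest that $\alpha^{-4}$ is the critical depth, but they do not treat such a well when its width is that of the polaron. The known expansion of $E_h$ [BS1, MMS] has an error $O(\alpha^{-2-\epsilon})$, far larger than the effect of the well.

### 1.3 New results

Given depths $\lambda_h>0$, a *quasi-minimizer* is a sequence of normalized vectors with
$$\langle\Psi_h,(H+\lambda_hV)\Psi_h\rangle\le E_h(\lambda_h)+o(\lambda_h).$$
For fixed depth this is the notion used in [FOR]. An error $O(\lambda_h)$ would admit states that do not see the well at all.

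**Theorem 1.**

(a) If $\lambda_h\to\lambda>0$ and $e_\lambda<e_0$, every quasi-minimizer has a subsequence converging to a probability measure on $\mathcal M_\lambda$.

(b) Let $e_0<0$. There is $g_1<\infty$ such that, if $\lambda_h\to0$ and $\lambda_h\ge g_1\alpha^{-4}$, every quasi-minimizer has a subsequence converging to a probability measure on $\mathcal M_0$.

(c) If $\alpha^4\lambda_h\to0$, every quasi-minimizer escapes.

Part (a) extends the theorem of [FOR] to singular $v$ and $V$ and adds trace-norm convergence for the field. Parts (b) and (c) determine the order of the smallest depth for which its conclusion survives.

To describe the transition we assume:

**(U)** $e_0<0$ and $\mathcal M_0=\{e^{i\vartheta}\tau_y\psi_0:\vartheta\in\mathbb R,\ y\in\mathbb R^d\}$ for some $\psi_0$.

We will show that $u_0:=u_{\psi_0}$ then lies in $H^1$. Define
$$M_{ij}=2\langle\partial_iu_0,\partial_ju_0\rangle,\qquad T(q)=\tfrac12\,q\cdot M^{-1}q,\qquad U(y)=\int V(x)|\psi_0(x-y)|^2dx,$$
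$$S_g=T(-i\nabla_y)+gU(y),\qquad \epsilon(g)=\inf\sigma(S_g)\le0 .$$
The function $U$ is continuous and vanishes at infinity. If $\epsilon(g)<0$, then $S_g$ has a unique positive normalized ground state $f_g$ [RS, §XIII.12].

**Theorem 2.** Assume (U).

(a) Let $\alpha^4\lambda_h\to g\in(0,\infty)$. Then
$$E_h(\lambda_h)=E_h+\alpha^{-4}\epsilon(g)+o(\alpha^{-4}).$$
If $\epsilon(g)<0$, every quasi-minimizer converges, without extraction, to the image of $|f_g(y)|^2dy$ under $y\mapsto\tau_y\psi_0$. In particular,
$$\gamma_h\to\int|f_g(y)|^2\,|\tau_y\psi_0\rangle\langle\tau_y\psi_0|\,dy\quad\text{in trace norm.}$$
If $\epsilon(g)=0$ and $\ker S_g=\{0\}$, every quasi-minimizer escapes.

(b) Let $\lambda_h\to0$ and $\alpha^4\lambda_h\to\infty$. Then $E_h(\lambda_h)=E_h+\lambda_h\min U+o(\lambda_h)$. The limit measures of Theorem 1(b) are carried by $\{e^{i\vartheta}\tau_y\psi_0:U(y)=\min U\}$.

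(c) Let $d\ge3$ and $V\in L^{d/2}$. The binding threshold $\lambda_c=\sup\{\lambda\ge0:E_h(\lambda)=E_h\}$ satisfies
$$\alpha^4\lambda_c\to g_c:=\sup\{g:S_g\ge0\}\in(0,\infty).$$

For the Fröhlich polaron, $d=3$ and $v=-\pi^{-3/2}|x|^{-2}$, condition (U) is Lieb's uniqueness theorem [L]. So Theorem 2 is unconditional in that case, and $M$ is the scalar $m_{\rm LP}=\frac23\|\nabla u_0\|^2$.

The proofs give no rates of convergence. They use neither non-degeneracy of the Pekar minimizer nor the effective mass results quoted above.

## 2. Preliminaries

Constants $c,C>0$ are independent of $h$. We use the following fact [S, Addendum H].

**(T)** If positive trace-class operators converge weakly-$*$ and their traces converge to the trace of the limit, then they converge in trace norm.

### 2.1 Form bounds

Let $Q$ be the form domain of $p^2+N$, with $\|\Psi\|_Q^2=\langle\Psi,(1+p^2+N)\Psi\rangle$. Any $f\in H^{-1}$ can be written as $f^0+\operatorname{div}w$ with $\|f^0\|^2+\|w\|^2=\|f\|^2_{H^{-1}}$. As in Lieb–Yamazaki [LY], $a(f_x)=a(f^0_x)-\sum_j[\partial_{x_j},a(w_{j,x})]$. Hence
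$$|\langle\Phi,a(f_x)\Psi\rangle|\le C\|f\|_{H^{-1}}\|\Phi\|_Q\|\Psi\|_Q.\tag{2.1}$$
By (A), $v\in H^{-1}$. Since $L^2$ is dense in $H^{-1}$, the interaction is infinitesimally form bounded, uniformly in $h$. So is $V$, by (B). This defines $H+\lambda V$ with form domain $Q$. Also $-C\le E_h\le0$, and $K:=H-E_h\ge0$ satisfies
$$c\|\Psi\|_Q^2\le\langle\Psi,(K+1)\Psi\rangle\le C\|\Psi\|_Q^2.\tag{2.2}$$

### 2.2 The Pekar functional

From $\langle k\rangle|\hat\rho(k)|\le C\|\rho\|_{W^{1,1}}$ we get, for $\|\psi\|,\|\phi\|\le1$,
$$\|f*|\psi|^2\|\le C\|f\|_{H^{-1}}\|\psi\|_{H^1},\qquad\|u_\psi-u_\phi\|\le C(1+\|\phi\|_{H^1})\|\psi-\phi\|_{H^1}.\tag{2.3}$$
Approximating $v$ by $L^2$ functions gives $\mathcal E_\lambda(\psi)\ge\frac12\|\psi\|^2_{H^1}-C_\lambda$.

Call $\lambda$ *admissible* if $e_\lambda<e_0$, or if $\lambda=0$ and $e_0<0$. The next lemma is an instance of Lions' concentration-compactness method [Li].

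**Lemma 2.1.** Let $\lambda$ be admissible. Then $\mathcal M_\lambda\neq\emptyset$, and for every $\varepsilon>0$ and all normalized $\psi\in H^1$,
$$\operatorname{dist}_{H^1}(\psi,\mathcal M_\lambda)^2\le\varepsilon+C_\varepsilon(\mathcal E_\lambda(\psi)-e_\lambda).\tag{2.4}$$
If $\lambda>0$, then $\mathcal M_\lambda$ is compact. If $\lambda=0$, there is $c_0>0$ such that $\mathcal C=\{\phi\in\mathcal M_0:\int_{B_1}|\phi|^2\ge c_0\}$ is compact and $\mathcal M_0=\bigcup_y\tau_y\mathcal C$.

*Proof.* Let $\psi_n$ be minimizing, with $\psi_n\rightharpoonup\psi$ in $H^1$. Put $r_n=\psi_n-\psi$ and $\mu=\|\psi\|^2$. Then $u_{\psi_n}-u_\psi-u_{r_n}\to0$ and $u_{r_n}\rightharpoonup0$ in $L^2$. This follows from Rellich's theorem if $v\in C_c^\infty$, and then from (2.3) in general. Using (B), we obtain
$$e_\lambda=\mathcal E_\lambda(\psi)+\lim\mathcal E_0(r_n).$$
If $\mu>0$, homogeneity gives $\mathcal E_\lambda(\psi)\ge\mu e_\lambda+(\mu^{-1}-1)\|u_\psi\|^2$. In the same way, $\lim\mathcal E_0(r_n)\ge(1-\mu)e_0$.

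If $e_\lambda<e_0$, these inequalities force $\mu=1$. If $\lambda=0$ and $0<\mu<1$, they force $u_\psi=0$ and $\mathcal E_0(\psi)=\mu e_0<0$, which is impossible. When $\mu=1$, we have $r_n\to0$ in $L^2$, hence $u_{r_n}\to0$, hence $\nabla r_n\to0$.

It remains to exclude $\mu=0$ after translation when $\lambda=0$. Since $\liminf\|u_{\psi_n}\|^2\ge|e_0|$, a fixed $f\in C_c^\infty$ close to $v$ in $H^{-1}$ satisfies, for large $n$,
$$|e_0|/4\le\|f*|\psi_n|^2\|^2\le C_f\sup_y\int_{B_1(y)}|\psi_n|^2 .$$
This provides $c_0$. Thus minimizing sequences are precompact in $H^1$, up to translations if $\lambda=0$. The claims follow, using coercivity for (2.4). ∎

For $e_0<0$ let $\mathcal C_R=\bigcup_{|y|\le R}\tau_y\mathcal C$, a compact set. Translates of $\mathcal C$ going to infinity tend weakly to zero. So for compact $A$ and $f\in\mathfrak h$,
$$\sup_{\phi\in\mathcal M_0\setminus\mathcal C_R}\big(|\langle\phi,A\phi\rangle|+|\langle\phi,V\phi\rangle|+|\langle f,u_\phi\rangle|\big)\to0\qquad(R\to\infty).\tag{2.5}$$

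### 2.3 The Schrödinger representation

We identify $\mathcal F$ with $L^2(\mathcal S'(\mathbb R^d),\mathbb G)$, where $\mathbb G$ is real white noise with covariance $h/4$. For real $f$, the operator $\frac12(a(f)+a^*(f))$ is multiplication by $\varphi(f)$. Moreover $\mathbf a=\frac h2D$, where $D$ is the gradient in $\varphi$.

The total momentum $P=p+P_{\rm f}$, with $P_{\rm f}=h^{-1}\int k\,a_k^*a_k\,dk$, commutes with $H$. It generates the translations
$$(\mathcal T_s\Psi)(x,\varphi)=(e^{-is\cdot P}\Psi)(x,\varphi)=\Psi(x-s,\tau_{-s}\varphi).$$
The unitary $e^{ix\cdot P_{\rm f}}$ transforms the pair $(x,P)$ into $(x,p)$.

Fix an orthonormal basis $(\omega_j)$ of $\mathfrak h$ consisting of real $C_c^\infty$ functions, and put $\Pi^n\varphi=\sum_{j\le n}\varphi(\omega_j)\omega_j$. A *cylinder function* $G$ is a bounded real Lipschitz function of $\Pi^n\varphi\in\mathbb R^n$, for some $n$. It can be evaluated at any real $u\in\mathfrak h$. We call it *smooth* if it has bounded derivatives of all orders.

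Let $F=\theta(x)G(\varphi)$, with $G$ smooth and $\theta$ real and bounded with bounded gradient. The IMS identity holds on $Q$:
$$\langle F\Psi,KF\Psi\rangle=\operatorname{Re}\langle F^2\Psi,K\Psi\rangle+\big\langle\Psi,\big(|\nabla_xF|^2+\tfrac{h^2}4\|DF\|^2\big)\Psi\big\rangle.\tag{2.6}$$
For $v\in L^2$ this is the product rule, because the interaction is a multiplication operator. The general case follows from (2.1).

For real $f\neq0$ and $\varepsilon>0$ we also have
$$\|\varphi(f)\Phi\|^2\le\|a(f)\Phi\|^2+h\|f\|^2\|\Phi\|^2,\tag{2.7}$$
$$\|1_{|\varphi(f)|>\varepsilon}\Phi\|^2\le4\varepsilon^{-2}\|a(f)\Phi\|^2+4e^{-2\varepsilon^2/(h\|f\|^2)}\|\Phi\|^2.\tag{2.8}$$
The first bound follows from the commutation relations. For the second, split $\Phi=\Phi_0+\Phi_1$ orthogonally, with $\Phi_0$ the projection onto $\ker a(f)$. In the state $\Phi_0$, the variable $\varphi(f)$ is Gaussian with variance $h\|f\|^2/4$. For $\Phi_1$, use Chebyshev's inequality, (2.7), and $h\|f\|^2\|\Phi_1\|^2\le\|a(f)\Phi_1\|^2=\|a(f)\Phi\|^2$.

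## 3. A random classical pair attached to each state

As in [LT], we localize the particle and keep finitely many field modes. We then condition on the value of the field.

Fix a real $\chi\in C_c^\infty(B_1)$ with $\|\chi\|=1$. For $\ell\in\mathbb N$ put $\chi_z(x)=\ell^{-d/2}\chi((x-z)/\ell)$. Choose a real $v^\ell\in L^2$ with $\|v-v^\ell\|_{H^{-1}}\le1/\ell$. By compactness, there is $r=r(\ell)$ with $\|(1-\Pi^r)v^\ell_x\|\le1/\ell$ for all $|x|\le\ell$. Let $\ell=\ell(h)\to\infty$ so slowly that $hr\to0$ and $\ell\le1/h$. Put $\Pi_z=\tau_z\Pi^r\tau_{-z}$ and $\Pi_z^\perp=1-\Pi_z$.

For normalized $\Psi\in Q$, let $\tilde\Psi(z,x,\varphi)=\chi_z(x)\Psi(x,\varphi)$, a unit vector in $L^2(dz;\mathcal H)$. On pairs $(z,\varphi)$ consider the probability measure
$$\mathbb P=\|\tilde\Psi(z,\cdot,\varphi)\|^2\,dz\,\mathbb G(d\varphi),$$
with expectation $\mathbb E$. Define two random variables $\psi,u$ and a number $\Delta$ by
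$$\psi=\frac{\tilde\Psi(z,\cdot,\varphi)}{\|\tilde\Psi(z,\cdot,\varphi)\|},\qquad u=\Pi_z\varphi,\qquad\Delta=\|(\mathbf a-u)\tilde\Psi\|^2.$$

**Lemma 3.1.** For all normalized $\Psi\in Q$,
$$\Big|\langle\Psi,(H+\lambda V)\Psi\rangle-\mathbb E\,\mathcal E_\lambda(\psi)-\mathbb E\|u-u_\psi\|^2-\Delta\Big|\le C(\ell^{-1}+hr)\|\Psi\|_Q^2 .$$

*Proof.* We have $\mathbb E\langle\psi,V\psi\rangle=\langle\Psi,V\Psi\rangle$ and $\mathbb E\|\nabla\psi\|^2=\|p\Psi\|^2+\ell^{-2}\|\nabla\chi\|^2$. For a real unit vector $f$,
$$\varphi(f)a(f)+a^*(f)\varphi(f)=2\varphi(f)^2-h/2.$$
Expanding $\Delta$ and summing this identity over $f=\tau_z\omega_j$, $j\le r$, gives
$$\langle\Psi,N\Psi\rangle=\mathbb E\|u\|^2+\Delta-hr/2.$$

In the interaction, first replace $v$ by $v^\ell$, using (2.1). Then insert $\int\chi_z^2dz=1$ and replace $v^\ell_x$ by $\Pi_zv_x^\ell$ on the support of $\chi_z$. The result is $2\mathbb E\langle u,v^\ell*|\psi|^2\rangle$. Finally replace $v^\ell$ by $v$, using (2.3), to get $-2\mathbb E\langle u,u_\psi\rangle$. Each replacement costs at most $C(\ell^{-1}+hr)\|\Psi\|_Q^2$. Completing the square in $u$ proves the lemma. ∎

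Call normalized vectors $\Psi_h$ a *low-energy sequence for $\lambda$* if $\langle\Psi_h,(H+\lambda V)\Psi_h\rangle\to e_\lambda$.

**Proposition 3.2.** Let $\lambda$ be admissible. Then $E_h(\lambda)\to e_\lambda$. For every low-energy sequence there are $\mathcal M_\lambda$-valued random variables $\phi=\phi_h$ with
$$\mathbb E\|\psi-\phi\|_{H^1}^2+\mathbb E\|u-u_\phi\|^2+\Delta\to0.\tag{3.1}$$
For $W\in\{1,V\}$, every cylinder function $G$ and every compact $A$,
$$\langle\Psi_h,WG\Psi_h\rangle=\mathbb E\big[\langle\phi,W\phi\rangle G(u_\phi)\big]+o(1),\tag{3.2}$$
$$\operatorname{Tr}A\gamma_h=\mathbb E\langle\phi,A\phi\rangle+o(1).\tag{3.3}$$
If the laws of $\phi$ converge weakly to a probability measure $m$, modulo constant phases, then $\Psi_h$ converges to $m$.

*Proof.* Products of a wave function and a coherent state give $E_h(\lambda)\le e_\lambda$. States of bounded energy are bounded in $Q$, so Lemma 3.1 gives $E_h(\lambda)\to e_\lambda$. It also shows that, for a low-energy sequence, the nonnegative quantities $\mathbb E[\mathcal E_\lambda(\psi)-e_\lambda]$, $\mathbb E\|u-u_\psi\|^2$ and $\Delta$ tend to zero.

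Let $\phi$ be the first point of a fixed dense sequence in $\mathcal M_\lambda$ with $\|\psi-\phi\|_{H^1}\le\operatorname{dist}_{H^1}(\psi,\mathcal M_\lambda)+h$. Since $\mathcal M_\lambda$ is bounded in $H^1$, (2.3) and (2.4) give (3.1).

For real $f$ we have $\varphi(f)-\langle f,u\rangle=\varphi(\Pi_z^\perp f)$ and
$$a(\Pi_z^\perp f)\tilde\Psi=\langle f,\Pi_z^\perp(\mathbf a-u)\tilde\Psi\rangle_{\mathfrak h}.\tag{3.4}$$
By (2.7) and (3.1), $\mathbb E|\varphi(f)-\langle f,u_\phi\rangle|^2\to0$. The left side of (3.2) equals $\mathbb E[\langle\psi,W\psi\rangle G(\varphi)]$. Replacing first $\psi$ by $\phi$ and then $G(\varphi)$ by $G(u_\phi)$ proves (3.2).

By (3.1), $\|(\mathbf a-u_\phi)\tilde\Psi_h\|\to0$. Since $a^*(f)=2\varphi(f)-a(f)$ for real $f$, we get $\|(X-X(u_\phi))\tilde\Psi_h\|\to0$ for every $X$. For bounded $A$, put $A_\ell=\int\chi_zA\chi_z\,dz$. Then
$$\langle X\Psi_h,A_\ell X\Psi_h\rangle=\langle X\tilde\Psi_h,AX\tilde\Psi_h\rangle=\mathbb E\big[|X(u_\phi)|^2\langle\phi,A\phi\rangle\big]+o(1).$$
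If $A=1$, then $A_\ell=1$. If $A$ is compact, then $\|A_\ell-A\|\to0$. This holds for Hilbert–Schmidt $A$ by dominated convergence of kernels, and in general because $\|A_\ell\|\le\|A\|$. Taking $X=1$ gives (3.3).

If the laws converge, we have shown weak-$*$ convergence and convergence of the trace in (1.1) for $X'=X$. Now (T) and polarization give (1.1). The same argument, with $\mathbf a$ in place of $X$ and $A$ acting on $L^2\otimes\mathfrak h$, gives (1.2). ∎

**Proof of Theorem 1(a).** A quasi-minimizer is bounded in $Q$, so it is a low-energy sequence for $\lambda$. Since $\mathcal M_\lambda$ is compact, the laws of $\phi$ have a convergent subsequence. ∎

From now on, "low-energy" refers to $\lambda=0$. Quasi-minimizers with $\lambda_h\to0$ are low-energy sequences.

## 4. A lower bound in terms of the total momentum

Let $\mathcal L=\operatorname{Ran}1(K\le h/2)$. We first control bosons of large momentum in this subspace.

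**Lemma 4.1.** For normalized $\Psi\in\mathcal L$ and measurable $w\ge0$,
$$\int w(k)^2\|a_k\Psi\|^2dk\le C\int w(k)^2|\hat v(k)|^2\langle k\rangle^{-4}dk.$$

*Proof.* Write $\|\Psi\|_K=\|(K+1)\Psi\|$.

*Step 1: domain bounds.* Let $\nu(t)=\min(1+t,n)^{1/2}$, $Z=\nu(N)$ and $\Psi\in D(K)$. Since $a\,\nu(N)=\nu(N+h)\,a$,
$$\langle Z\Psi,(K+1)Z\Psi\rangle=\operatorname{Re}\langle Z^2\Psi,(K+1)\Psi\rangle-\operatorname{Re}\big\langle(\nu(N+h)-\nu(N))^2\Psi,a(v_x)\Psi\big\rangle.$$
The last term is $O(\|\Psi\|_Q^2)$ by (2.1), and $\|Z^2\Psi\|\le\|Z\Psi\|_Q$. Using (2.2) and letting $n\to\infty$, we get
$$\|(N+1)^{1/2}\Psi\|_Q\le C\|\Psi\|_K.\tag{4.1}$$
In the momentum representation of the particle, $(a(v_x)\Psi)(q)=\int\overline{\hat v(k)}\,a_k\Psi(q-k)\,dk$. As in [FS], Cauchy–Schwarz and (A) give
$$\|a(v_x)\Psi\|\le\kappa\|\langle p\rangle N^{1/2}\Psi\|.\tag{4.2}$$

*Step 2: a form factor bound.* We claim that, for $\Phi,\Psi\in D(K)$,
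$$|\langle\Phi,e^{ikx}\Psi\rangle|\le C\langle k\rangle^{-2}\|\Phi\|_K\|\Psi\|_K.\tag{4.3}$$
We may assume $|k|\ge1$. Let $I=1(|p|\le|k|/4)$. Since $Ie^{ikx}I=0$,
$$e^{ikx}=e^{ikx}I+Ie^{ikx}+(1-I)e^{ikx}(1-I).$$
The last term satisfies (4.3) by (2.2). The second is the adjoint of $e^{-ikx}I$, so it suffices to treat the first.

Write $e^{ikx}I=[p^2,B]$, where $B=e^{ikx}b(p)$ and $b=I/(k^2+2k\cdot p)$. Then $|b|\le2/k^2$ and $B^*=e^{-ikx}b(p-k)$. Since $B$ commutes with $N$,
$$\begin{aligned}\langle\Phi,e^{ikx}I\Psi\rangle={}&\langle K\Phi,B\Psi\rangle-\langle B^*\Phi,K\Psi\rangle-\langle a(v_x)\Phi,B\Psi\rangle-\langle\Phi,a(v_x)B\Psi\rangle\\&+\langle a(v_x)B^*\Phi,\Psi\rangle+\langle B^*\Phi,a(v_x)\Psi\rangle.\end{aligned}$$
The operator $a(v_x)$ commutes with $e^{\pm ikx}$. So (4.1) and (4.2) give $\|a(v_x)B\Psi\|=\|a(v_x)b(p)\Psi\|\le Ck^{-2}\|\Psi\|_K$, and likewise for $B^*$. All six terms therefore satisfy (4.3).

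*Step 3: pull-through.* Let $\hat f$ be bounded with compact support. The commutation relations give the form identity
$$\langle a^*(f)\Phi,K\Psi\rangle-\langle K\Phi,a(f)\Psi\rangle=h\langle\Phi,(a(f)+\langle f,v_x\rangle)\Psi\rangle$$
for smooth vectors with finitely many bosons. Both sides are continuous in the norm on the left of (4.1), so the identity holds on $D(K)$. For $\Psi\in\mathcal L$ and almost every $k$ it yields
$$a_k\Psi=(K+h)^{-1}a_kK\Psi-h\,\hat v(k)(K+h)^{-1}e^{-ikx}\Psi.$$
Since $h(K+1)(K+h)^{-1}\le1$, (4.3) bounds the last term by $C|\hat v(k)|\langle k\rangle^{-2}\|\Psi\|$.

For bounded $w$, let $\Sigma$ be the supremum of $(\int w^2\|a_k\Psi\|^2dk)^{1/2}$ over unit vectors of $\mathcal L$. It is finite by (2.2). As $K$ maps $\mathcal L$ to itself with norm at most $h/2$,
$$\Sigma\le\tfrac12\Sigma+C\|w\hat v\langle k\rangle^{-2}\|.$$
Monotone convergence gives the result for general $w$. ∎

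The next inequality separates modulus and phase, as in the diamagnetic inequality and in Leggett's work on the superfluid fraction [Le].

**Lemma 4.2.** For normalized $\Psi\in\mathcal L\cap D(P)$ and $\xi\in\mathbb R^d$,
$$\langle\Psi,\xi\cdot P\Psi\rangle^2\le\langle\Psi,K\Psi\rangle\Big(|\xi|^2+4h^{-2}\int(\xi\cdot k)^2\|a_k\Psi\|^2dk\Big).$$

*Proof.* The integral is finite by Lemma 4.1 and (A). Let $\varsigma(x,\varphi)=\overline\Psi/|\Psi|$, with $\varsigma=1$ where $\Psi=0$. Put $j=\operatorname{Im}(\varsigma\nabla_x\Psi)$. Write $\varsigma\,\mathbf a\Psi=A+iB$, where $A(x,\varphi)$ and $B(x,\varphi)$ are real elements of $\mathfrak h$.

Approximating $|\Psi|$ by $(|\Psi|^2+\varepsilon^2)^{1/2}-\varepsilon$ shows that $|\Psi|\in Q$. It also shows that $\nabla_x|\Psi|=\operatorname{Re}(\varsigma\nabla_x\Psi)$ and $\mathbf a|\Psi|=A$ where $\Psi\ne0$, and that both vanish elsewhere. The vectors $\Psi$ and $|\Psi|$ have the same interaction energy: this is clear for $v\in L^2$ and follows in general from (2.1). Since $K\ge0$,
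$$\langle\Psi,K\Psi\rangle\ge\langle|\Psi|,K|\Psi|\rangle+\|j\|^2+\|B\|^2\ge\|j\|^2+\|B\|^2.$$
Let $\partial_\xi=\xi\cdot\nabla$ act on $\mathfrak h$. It is real and antisymmetric, so
$$\langle\Psi,\xi\cdot P\Psi\rangle=\langle|\Psi|,\xi\cdot j\rangle+h^{-1}\langle A+iB,-i\partial_\xi(A+iB)\rangle=\langle|\Psi|,\xi\cdot j\rangle-2h^{-1}\langle B,\partial_\xi A\rangle.$$
Finally $\|\partial_\xi A\|\le\|\partial_\xi\mathbf a\Psi\|$, and Cauchy–Schwarz finishes the proof. ∎

**Proposition 4.3.**

(i) $K\ge\min\{ch^2P^2,\ h/2\}$.

(ii) Under (U), $u_0\in H^1$, the matrix $M$ is positive definite, and
$$K\ge\min\{(1-o(1))\,h^2\,T(P),\ h/2\}.$$

For the three-dimensional Fröhlich model, (ii) also follows from [BS2] and [P].

*Proof.* Let $\sigma_h(\xi)$ be the supremum of $\int(\xi\cdot k)^2\|a_k\Psi\|^2dk$ over unit vectors of $\mathcal L$. Let $(t,q)$ belong to the joint spectrum of $(K,P)$, with $t<h/2$. Applying Lemma 4.2 in shrinking spectral neighbourhoods of $(t,q)$ gives
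$$(\xi\cdot q)^2\le t\,\big(|\xi|^2+4h^{-2}\sigma_h(\xi)\big).\tag{4.4}$$
By Lemma 4.1 and (A), $\sigma_h(\xi)\le C|\xi|^2$. Taking $\xi=q$ proves (i).

Assume (U). Any unit vectors $\Psi_h\in\mathcal L$ form a low-energy sequence, and $|\hat u_\phi|=|\hat u_0|$. By (3.1), the function $k\mapsto\|a_k\Psi_h\|$ converges to $|\hat u_0|$ in $L^2$. Lemma 4.1 with $w=|k|1_{|k|>R}$ controls the tails uniformly as $R\to\infty$. Hence $u_0\in H^1$, and the convergence persists after multiplication by $|k|$. Therefore
$$\sigma_h(\xi)\to\|\partial_\xi u_0\|^2=\tfrac12\,\xi\cdot M\xi\quad\text{uniformly for }|\xi|=1.$$
This limit is positive, because $\|u_0\|^2\ge|e_0|>0$ and a nonzero $L^2$ function is not constant in any direction. Now take $\xi=M^{-1}q$ in (4.4). ∎

**Proof of Theorem 1(c).** A quasi-minimizer is bounded in $Q$, and $E_h(\lambda_h)\le E_h$. So $\langle\Psi_h,K\Psi_h\rangle\le C\lambda_h=o(h^2)$. By Proposition 4.3(i), $1_{|P|>\delta}\Psi_h\to0$ for each $\delta>0$. Since $(x,P)$ is unitarily equivalent to $(x,p)$,
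$$\|1_{|x|\le R}1_{|P|\le\delta}\|\le C(R\delta)^{d/2}.$$
Thus $1_{|x|\le R}\Psi_h\to0$ for every $R$, and $\Psi_h$ escapes. ∎

## 5. Localization at cost $h^2$

In this section $e_0<0$. By (2.6), localizing in the field variable costs only $O(h^2)$. Functions of the field are also used to locate the polaron in [BS1, B]. Here we average over translations, which avoids any need to know $E_h$ precisely.

**Lemma 5.1.** Let $\Phi_h$ be a low-energy sequence and $G$ a cylinder function vanishing near $0$. Let $W\in L^\infty$, $\zeta\in C_c(B_2)$ and $W_h(x)=\zeta(hx)W(x)$. Then
$$\int\langle\mathcal T_s\Phi_h,W_hG\,\mathcal T_s\Phi_h\rangle\,ds=\zeta(0)\,\mathbb E\int\langle\tau_s\phi,W\tau_s\phi\rangle\,G(\tau_su_\phi)\,ds+o(1).$$

*Proof.* The left side equals $\mathbb E\int\langle\tau_s\psi,W_h\tau_s\psi\rangle G(\tau_s\varphi)\,ds$. Since $\psi$ is supported in $B_\ell(z)$, only $|z+s|\le3/h$ contributes. Let $G$ depend on $\Pi^n\varphi$ and vanish for $\|\Pi^n\varphi\|\le2\delta$. Decompose
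$$\Pi^n\tau_s\varphi=t+t'+t'',\qquad t=\Pi^n\tau_su_\phi,\quad t'=\Pi^n\tau_s(u-u_\phi).$$
The coordinates of $t''$ are $\varphi(\Pi_z^\perp\tau_{-s}\omega_j)$.

Young's inequality gives $\int|\langle\tau_{-s}\omega_j,w\rangle|^2ds\le\|\omega_j\|_1^2\|w\|^2$, also for vector-valued $w$. Hence
$$\int\|t\|^2ds\le C,\qquad\int|G(\tau_su_\phi)|\,ds\le C,\qquad\mathbb E\int\|t'\|^2ds\to0.\tag{5.1}$$
Combined with (2.8) and (3.4), it also gives, for each $\varepsilon>0$,
$$\mathbb E\int_{|z+s|\le3/h}1_{\|t''\|>\varepsilon}\,ds\le C\varepsilon^{-2}\Delta+Ch^{-d}e^{-c\varepsilon^2/h}\to0.$$
For $\varepsilon<\delta/2$,
$$|G(t+t'+t'')-G(t)|\le C\varepsilon1_{\|t\|>\delta}+C1_{\|t'\|>\varepsilon}+C1_{\|t''\|>\varepsilon}.$$
Letting $h\to0$ and then $\varepsilon\to0$, we see that $G(\tau_s\varphi)$ may be replaced by $G(\tau_su_\phi)$.

Next, (3.1) and (5.1) allow us to replace $\psi$ by $\phi$. Finally, by (2.5), $G(\tau_su_\phi)\ne0$ forces $\tau_s\phi$ into a fixed compact set $\mathcal C_R$. On that set the expectation of $W_h$ converges uniformly to that of $\zeta(0)W$. ∎

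We need a partition of unity. Fix a smooth $\beta:[0,\infty)\to[0,\pi/2]$ with $\beta=0$ near $0$ and $\beta(t)=\pi/2$ for $t^2\ge|e_0|/2$. We have $\|u_\phi\|^2\ge|e_0|$ on $\mathcal M_0$. So for each $R$ there is $n$ with $\|\Pi^nu_\phi\|^2>|e_0|/2$ on $\mathcal C_R$. Put
$$G_R=\sin\beta(\|\Pi^n\varphi\|),\qquad G_R^\perp=\cos\beta(\|\Pi^n\varphi\|),\qquad\Lambda_R=\|DG_R\|^2+\|DG_R^\perp\|^2.$$
Then $\Lambda_R\le\|\beta'\|_\infty^2$. Evaluated at $u_\phi$, these functions satisfy:

- $G_R=1$ and $\Lambda_R=0$ for $\phi\in\mathcal C_R$;
- $G_R=0$ and $\Lambda_R=0$ for $\phi\notin\mathcal C_{R'}$, with some integer $R'>R$ given by (2.5).

**Proposition 5.2.**

(i) There are $c_1,C_1>0$ such that $E_h(\lambda)-E_h\le C_1h^2-c_1\lambda$ for all $\lambda\ge0$ and all small $h$.

(ii) Assume (U). For every real normalized $f\in C_c^\infty$,
$$E_h(\lambda)-E_h\le h^2\big(\langle f,T(-i\nabla)f\rangle+o(1)\big)+\lambda\big(\langle f,Uf\rangle+o(1)\big),$$
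where the $o(1)$ terms do not depend on $\lambda\ge0$.

*Proof.* Choose normalized $\Phi_h$ with $\|K\Phi_h\|\le h^{d+3}$. Let $G$ be a smooth cylinder function vanishing near $0$. Let $\theta\in C_c^\infty(B_2)$ be real and equal to $1$ near $0$. Put $F=\theta(hx)G(\varphi)$, $\Psi_s=F\mathcal T_s\Phi_h$ and $W=\max(V,-L)$ with $L>0$. Since $V\le W$,
$$(E_h(\lambda)-E_h)\int\|\Psi_s\|^2ds\le\int\langle\Psi_s,(K+\lambda W)\Psi_s\rangle\,ds.$$
Apply (2.6) to $\mathcal T_s\Phi_h$. The multiplication operator $\int\mathcal T_s^*F^2\mathcal T_s\,ds$ is bounded by $Ch^{-d}$. So the first term of (2.6) contributes $O(h^3)$.

Lemma 5.1 applies to all other terms. In particular, $|\nabla_xF|^2=h^2|\nabla\theta(hx)|^2G^2$ contributes $o(h^2)$, because $\nabla\theta(0)=0$. We obtain
$$(E_h(\lambda)-E_h)\,(\mathbb E\mathcal Z+o(1))\le h^2(\mathbb E\mathcal D+o(1))+\lambda(\mathbb E\mathcal V+o(1)),\tag{5.2}$$
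where
$$\mathcal Z=\int G(\tau_su_\phi)^2ds,\qquad\mathcal D=\frac14\int\|DG(\tau_su_\phi)\|^2ds,\qquad\mathcal V=\int\langle\tau_s\phi,W\tau_s\phi\rangle G(\tau_su_\phi)^2ds.$$
These quantities do not change when $\phi$ is translated.

(i) Take $G=G_R$ and $L=1$. We may assume $\phi\in\mathcal C$. Then $|B_R|\le\mathcal Z\le C$ and $\mathcal D\le C$, by (5.1). Also $\mathcal V\le c_0\int_{B_{R-1}}W$, which is negative for large $R$. Now use (5.2).

(ii) Let $\operatorname{supp}f\subset B_R$. The map $\iota_n(y)=\Pi^n\tau_yu_0$ from $\mathbb R^d$ to $\mathbb R^n$ is smooth and tends to $0$ at infinity. Since $u_0\in H^1$, it converges to $y\mapsto\tau_yu_0$ in $C^1_{\rm loc}$ as $n\to\infty$. So its Gram matrix $\Gamma_n=(\langle\partial_i\iota_n,\partial_j\iota_n\rangle)$ tends to $M/2$ uniformly on $\overline B_R$. For large $n$, $\iota_n$ has no zero there.

For large $n$ we also have $\iota_n(y)\ne\iota_n(y')$ whenever $y\in\overline B_R$ and $y'\neq y$. Otherwise take counterexamples $y_n,y_n'$ with $y_n\to y$, and pass to a subsequence. There are three cases:

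- If $|y_n'|\to\infty$, weak limits give $u_0=0$.
- If $y_n'\to y'\ne y$, then $u_0$ is periodic in one direction.
- If $y_n'\to y$, difference quotients give $\partial_\xi u_0=0$ for a unit vector $\xi$.

Each case is impossible.

Thus $\iota_n(B_R)$ is an embedded submanifold, and $\iota_n(\operatorname{supp}f)$ is disjoint from the compact set $\{0\}\cup\iota_n(\mathbb R^d\setminus B_R)$. In a tubular neighbourhood, define $G(\iota_n(y)+\nu)=f(y)\rho(|\nu|)$ for normal vectors $\nu$. Here $\rho$ is a smooth cutoff, equal to $1$ near $0$, with sufficiently small support. Extend $G$ by zero. Then $G$ is smooth, vanishes near $0$, and satisfies
$$G(\tau_yu_0)=f(y),\qquad\|DG(\tau_yu_0)\|^2=\nabla f(y)\cdot\Gamma_n(y)^{-1}\nabla f(y)$$
on $B_R$. Both quantities vanish for $y\notin B_R$.

Hence $\mathcal Z=1$. Moreover $\mathcal D\to\langle f,T(-i\nabla)f\rangle$ as $n\to\infty$, and $\mathcal V\to\langle f,Uf\rangle$ as $L\to\infty$. Now (5.2) gives the claim. ∎

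**Proof of Theorem 1(b).** Take $g_1=2C_1/c_1$. Then $b_h:=E_h-E_h(\lambda_h)\ge c_1\lambda_h/2$ for small $h$. Add the identities (2.6) for $G_R$ and $G_R^\perp$. Use $K+\lambda_hV\ge-b_h$ on the first piece and $K\ge0$ on the second. Writing $\langle\cdot\rangle$ for expectations in $\Psi_h$, we get
$$-b_h+o(\lambda_h)\ge-b_h\langle G_R^2\rangle-\lambda_h\langle|V|(G_R^\perp)^2\rangle-\tfrac{h^2}4\langle\Lambda_R\rangle.$$
Dividing by $\lambda_h$ gives
$$\tfrac{c_1}2\langle(G_R^\perp)^2\rangle\le\langle|V|(G_R^\perp)^2\rangle+\tfrac1{4g_1}\langle\Lambda_R\rangle+o(1).$$
Pass to a subsequence along which $\pi(R)=\lim\mathbb P(\phi\notin\mathcal C_R)$ exists for all $R\in\mathbb N$. By (3.2),
$$\tfrac{c_1}2\,\pi(R')\le\sup_{\phi\in\mathcal M_0\setminus\mathcal C_R}\langle\phi,|V|\phi\rangle+C\big(\pi(R)-\pi(R')\big),$$
with $C$ independent of $R$. The right side tends to zero as $R\to\infty$, by (2.5) and because $\pi$ is monotone and bounded. So the laws of $\phi$ are tight. Prokhorov's theorem and Proposition 3.2 finish the proof. ∎

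## 6. Proof of Theorem 2

Assume (U).

### 6.1 The position of the polaron

We construct a density matrix on $L^2(\mathbb R^d_y)$ whose position is the centre of the field and whose momentum is exactly $P$.

For real $w\in\operatorname{Ran}\Pi^r$, let $Y_0(w)$ be the first point $y$ of a fixed dense sequence in $\mathbb R^d$ with $\|w-\tau_yu_0\|\le\inf_{y'}\|w-\tau_{y'}u_0\|+h$. Define the random variable $Y=z+Y_0(\Pi^r\tau_{-z}\varphi)$. It satisfies
$$\|u-\tau_Yu_0\|\le\inf_y\|u-\tau_yu_0\|+h.$$
Define $J:\mathcal H\to L^2(\mathbb R^d_y)\otimes\mathcal H$ by
$$(J\Psi)(y,x,\varphi)=\chi_0(x)\,\Psi(x+z,\tau_z\varphi),\qquad z=y-Y_0(\Pi^r\varphi).$$
Change variables from $y$ to $z$ and use the translation invariance of $\mathbb G$. This shows that $J$ is an isometry, and that the distribution of $y$ in $J\Psi$ is the law of $Y$. Also $J\mathcal T_s=(\tau_s\otimes1)J$. Hence $\eta_h=\operatorname{Tr}_{\mathcal H}|J\Psi_h\rangle\langle J\Psi_h|$ satisfies, for bounded Borel functions $b$,
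$$\operatorname{Tr}\eta_h\,b(y)=\mathbb E\,b(Y),\qquad\operatorname{Tr}\eta_h\,b(-i\nabla_y)=\langle\Psi_h,b(P)\Psi_h\rangle.\tag{6.1}$$

For a low-energy sequence write $\phi=e^{i\vartheta}\tau_{Y'}\psi_0$. Then $\|\tau_Yu_0-\tau_{Y'}u_0\|\le2\|u-u_\phi\|+h$. Since $\inf_{|s|\ge\delta}\|\tau_su_0-u_0\|>0$ for each $\delta>0$, it follows that $Y-Y'\to0$ in probability. As $U$ is bounded and uniformly continuous, (3.2) gives
$$\langle\Psi_h,V\Psi_h\rangle=\mathbb E\,U(Y')+o(1)=\operatorname{Tr}\eta_hU+o(1).\tag{6.2}$$

### 6.2 Part (a)

Write $T=T(-i\nabla_y)$. Let $\Psi_h$ be a quasi-minimizer and put $\epsilon_h=h^{-2}\langle\Psi_h,(K+\lambda_hV)\Psi_h\rangle$. Proposition 5.2(ii) gives $\limsup\epsilon_h\le\epsilon(g)$. By Proposition 4.3(ii), (6.1) and (6.2), for each fixed $n$,
$$\epsilon_h\ge\operatorname{Tr}\eta_h\big(\min(T,n)+gU\big)+o(1).\tag{6.3}$$
In particular, $\limsup\operatorname{Tr}\eta_h1_{T>n}\le C/n$.

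From any subsequence, extract a further one along which $\epsilon_h$ converges and $\eta_h\to\eta$ weakly-$*$. Then $\eta\ge0$ and $\operatorname{Tr}\eta\le1$. For $b\in C_0(\mathbb R^d)$, the operator $b(y)1_{T\le n}$ is compact, and
$$|\operatorname{Tr}\eta_hb(y)1_{T>n}|\le\|b\|_\infty(\operatorname{Tr}\eta_h1_{T>n})^{1/2}.$$
Therefore
$$\operatorname{Tr}\eta_hb(y)\to\operatorname{Tr}\eta\,b(y)\qquad\text{for all }b\in C_0(\mathbb R^d).\tag{6.4}$$
Use (6.4) and Fatou's lemma in (6.3), and then let $n\to\infty$:
$$\epsilon(g)\ge\lim\epsilon_h\ge\operatorname{Tr}\eta S_g\ge\epsilon(g)\operatorname{Tr}\eta\ge\epsilon(g).$$
So equality holds throughout. This proves the energy asymptotics and shows that $\operatorname{Ran}\eta\subset\ker(S_g-\epsilon(g))$.

If $\epsilon(g)<0$, then $\operatorname{Tr}\eta=1$, so $\eta=|f_g\rangle\langle f_g|$. By (T), the whole sequence $\eta_h$ converges to this operator in trace norm. The laws of $Y$, and hence of $Y'$, converge to $|f_g|^2dy$. Proposition 3.2 gives the convergence of $\Psi_h$.

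If $\epsilon(g)=0$ and $\ker S_g=\{0\}$, then $\eta=0$. For compact $A$, apply (6.4) to $b(y)=\langle\tau_y\psi_0,A\tau_y\psi_0\rangle$. By (3.3), $\operatorname{Tr}A\gamma_h\to0$.

### 6.3 Part (b)

Apply Proposition 5.2(ii) with $f$ concentrated near a minimum point of $U$. This gives
$$\limsup\lambda_h^{-1}(E_h(\lambda_h)-E_h)\le\min U.$$
For a quasi-minimizer, $K\ge0$ and (6.2) give
$$\lambda_h^{-1}(E_h(\lambda_h)-E_h)\ge\mathbb E\,U(Y')+o(1).$$
Both sides therefore tend to $\min U$. This proves the energy asymptotics and the statement about the limit measures.

### 6.4 Part (c)

We have $U\in L^{d/2}$, $U\le0$ and $U\not\equiv0$. With Sobolev's inequality this gives $0<g_c<\infty$ and $|U|\le T/g_c$. Part (a) gives $\limsup h^{-2}\lambda_c\le g_c$.

For the converse we show $|V|\le(g_c^{-1}+o(1))h^{-2}K$. Let $\Psi_h\in Q$ be any vectors, *not necessarily normalized*, with $\langle\Psi_h,K\Psi_h\rangle\le h^2$. By homogeneity it suffices to prove
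$$\limsup\||V|^{1/2}\Psi_h\|^2\le1/g_c.\tag{6.5}$$
Fix $\delta>0$ and split $\Psi_h$ into
$$\Psi^1=1_{K\ge h/2}\Psi_h,\qquad\Psi^2=1_{K<h/2}1_{|P|\le\delta}\Psi_h,\qquad\Psi^3=1_{K<h/2}1_{|P|>\delta}\Psi_h.$$
By Proposition 4.3(ii), $\langle\Psi^j,T(P)\Psi^j\rangle\le1+o(1)$ for $j=2,3$.

For the first piece, (B) and (2.2) give $\||V|^{1/2}\Psi^1\|^2\le C\langle\Psi^1,(K+1)\Psi^1\rangle\le Ch$.

For the second, the equivalence of $(x,P)$ with $(x,p)$ gives
$$\||V|^{1/2}\Psi^2\|\le C\,\big\||V|^{1/2}|p|^{-1}1_{|p|\le\delta}\big\|.$$
The right side is independent of $h$. It tends to zero as $\delta\to0$, because $|V|^{1/2}|p|^{-1}$ is compact for $V\in L^{d/2}$, by the theorems of Sobolev and Rellich.

The third piece satisfies $\|\Psi^3\|\le C/\delta$. When nonzero, it is a low-energy sequence after normalization. By (6.1) and (6.2),
$$\||V|^{1/2}\Psi^3\|^2=\langle J\Psi^3,|U|J\Psi^3\rangle+o(1)\le g_c^{-1}\langle\Psi^3,T(P)\Psi^3\rangle+o(1)\le g_c^{-1}+o(1).$$
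The triangle inequality, with $h\to0$ and then $\delta\to0$, proves (6.5). ∎
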